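\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{criterion}[theorem]{Criterion}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\cd}{cd}

\begin{document}

\title{Cannon--Thurston maps that fail at every point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H<G$ be hyperbolic groups. The impression of $\xi\in\pa H$ is the set of
limits in $\pa G$ of sequences in $H$ that tend to $\xi$. A Cannon--Thurston
map exists exactly when every impression is a point. We prove the following.
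\begin{enumerate}
\item Every non-elementary hyperbolic group $H$ embeds in a hyperbolic group
$G$ so that every impression is the whole of $\pa G$.
\item For any pair $H<G$ with $H$ non-elementary, either every impression is
the whole limit set of $H$, or the impressions are points off a meagre set of
less than full Hausdorff dimension.
\end{enumerate}
In (1), the actions of $H$ on $\pa H$ and $\pa G$ are disjoint in the sense of
Furstenberg, and a generic geodesic ray of $H$ accumulates at every point of
$\pa G$. The groups $G$ are hyperbolic analogues of Higman's group: they contain
four free subgroups, each normalizing the next in a cycle.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

This paper has two goals. The first is to determine how badly the inclusion of
one hyperbolic group in another can fail to extend to the boundary. The second
is to show that every pair falls into one of two sharply separated classes:
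\begin{enumerate}
\item the inclusion extends continuously at almost every boundary point; or
\item the position of an element in one compactification puts no asymptotic
constraint on its position in the other.
\end{enumerate}
The subject starts from a question of Mitra.

\begin{question}[{\cite[Question 1.19]{Bes}}]\label{qn-mitra}
If $H<G$ are hyperbolic groups, is there a continuous extension
$\pa H\to\pa G$ of the inclusion?
\end{question}

Such an extension is called a \emph{Cannon--Thurston map}, after \cite{CT}. It
exists for normal subgroups \cite{Mit1}, and for vertex groups of splittings
whose edge groups are quasi-isometrically embedded in the vertex groups
\cite{Mit2}. Baker and Riley \cite{BR} found a free subgroup for which it does
not exist. Matsuda and Oguni \cite{MO} transferred this example to every
non-elementary hyperbolic group $H$. Examples acting on real hyperbolic spaces
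have appeared recently \cite{Du,RH}.

Halder, Mj and Sardar \cite{HMS} began a finer study, modelled on external rays
in complex dynamics. They built pairs with no Cannon--Thurston map in which
every geodesic ray of $H$ nevertheless \emph{lands}, that is, converges to a
point of $\pa G$. In their main examples the landing map is continuous outside a
countable set. They asked whether a ray can fail to land
\cite[Question 6.14]{HMS}.

To measure the failure we borrow one more notion from complex dynamics. The
\emph{impression} of $\xi\in\pa H$ is
\[
I(\xi)=\{\eta\in\pa G:\ \text{some sequence in $H$ tends to $\xi$ in $\ol H$
and to $\eta$ in $\ol G$}\}.
\]
The inclusion extends continuously at $\xi$ exactly when $I(\xi)$ is a point.
Our main result says that the opposite extreme occurs, for every $H$ and at
every point at once.

\begin{theorem}\label{thm-main}
Every non-elementary hyperbolic group $H$ embeds in a one-ended hyperbolic group
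$G$ so that
\[
I(\xi)=\pa G\qquad\text{for every }\xi\in\pa H .
\]
For this pair the following also hold.
\begin{enumerate}
\item $H$ has infinite index in $G$, and its limit set is $\pa G$.
\item The diagonal action of $H$ on $\pa H\times\pa G$ is minimal. No
$H$-equivariant map $\pa H\to\pa G$ has a point of continuity.
\item For all $\xi$ in a residual subset of $\pa H$, the geodesic rays of $H$
ending at $\xi$ accumulate at every point of $\pa G$.
\end{enumerate}
\end{theorem}

Part (3) answers the question of \cite{HMS} in particular. Part (1) should be
compared with the usual source of full limit sets, namely normal and
commensurated subgroups. A hyperbolic subgroup of that kind, of infinite index,
is virtually a free product of free groups and surface groups \cite{LMM}. In
Theorem~\ref{thm-main} the group $H$ may have property (T), or be the
fundamental group of a closed hyperbolic manifold of any dimension.

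One can also prescribe an intermediate group, or the dimension of $\pa G$.

\begin{theorem}\label{thm-pairs}
\leavevmode
\begin{enumerate}
\item Let $G_0$ be a torsion-free hyperbolic group and $H\le G_0$ a
non-elementary hyperbolic subgroup. Then $G_0$ embeds in a torsion-free
hyperbolic group $G$ in which every impression of $H$ is $\pa G$.
\item For every $d\ge1$ there is a torsion-free hyperbolic group $G$, with
$\pa G$ of topological dimension $d$, containing a free subgroup of rank two
all of whose impressions are $\pa G$.
\end{enumerate}
\end{theorem}

The next theorem shows that this behaviour is the only alternative to continuity
almost everywhere. Hausdorff dimension refers to a visual metric on $\pa H$.

\begin{theorem}\label{thm-dich}
Let $H<G$ be hyperbolic groups with $H$ non-elementary, and let
$\Lambda\subset\pa G$ be the limit set of $H$. Exactly one of the following
holds.
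\begin{enumerate}
\item[(a)] $I(\xi)=\Lambda$ for every $\xi\in\pa H$. In this case the rays
ending at a residual set of points of $\pa H$ accumulate at every point of
$\Lambda$.
\item[(b)] There is a meagre set $B\subset\pa H$, of Hausdorff dimension
strictly less than that of $\pa H$, such that $I(\xi)$ is a single conical limit
point of $H$ for every $\xi\notin B$.
\end{enumerate}
In both cases the endpoints of the non-landing rays form a set of Hausdorff
dimension zero.
\end{theorem}

Thus every ray Cannon--Thurston map in the sense of \cite{HMS} is continuous off
a set of less than full dimension. The dimension gap admits no uniform bound
(Example~\ref{ex-sharp}).

\subsection{Techniques and criteria}
Theorems~\ref{thm-main} and~\ref{thm-pairs} rest on two ingredients.

\smallskip
\noindent\emph{A criterion for full impressions.} The first, proved in
Section~\ref{sec-dich}, reduces the problem to one about limit sets. It plays
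the part that the criterion derived from \cite{JKLO} plays in \cite{HMS}.

\begin{criterion}\label{crit}
Let $H<G$ be hyperbolic groups with $H$ non-elementary. Suppose that $K<H$ is
quasiconvex and of infinite index in $H$, and that $K$ and $H$ have the same
limit set $\Lambda$ in $\pa G$. Then $I(\xi)=\Lambda$ for every $\xi\in\pa H$.
\end{criterion}

\noindent\emph{Closing a chain of normalizers.} The second is the main technical
theorem, proved in Section~\ref{sec-tech}.

\begin{theorem}\label{thm-tech}
Let $H$ be a hyperbolic group and $K\le H$ a malnormal quasiconvex free subgroup
of rank at least $3$. Then $H$ embeds in a one-ended hyperbolic group $G$ in
which the limit set of $K$ is $\pa G$. If $H$ is torsion-free, then so is $G$,
and $\cd G=\max\{2,\cd H\}$.
\end{theorem}

If one non-elementary subgroup normalizes another, then the limit set of the
second contains that of the first. Open chains of free groups, each normalizing
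the next, were used by Mitra \cite{Mit2} to produce large distortion. Related
chains underlie \cite{BR} and \cite{HMS}. We close such a chain into a cycle, as
Higman \cite{Hig} did with cyclic groups. The inclusions of limit sets then
become equalities, and the common limit set is invariant under the whole group.

The difficulty is to prove that the resulting group is hyperbolic. The amalgam
that closes the cycle is taken over a subgroup that is distorted on both sides,
so neither the Bestvina--Feighn theorem \cite{BF} nor its relatively hyperbolic
variants apply to it. We use Gersten's homological isoperimetric inequality
\cite{Ger} instead. In Section~\ref{sec-cycles} we construct free-by-free groups
in which every $1$-cycle has far fewer base edges than fibre edges. Around the
cycle, the base edges of one such group are the fibre edges of another. This
gives a contracting system of inequalities, and from it a linear filling bound.

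Section~\ref{sec-appl} contains the applications. The other question of
\cite{HMS}, which concerns polynomial Julia sets, is not settled here; see
Subsection~\ref{sec-dyn}.

\section{Preliminaries}\label{sec-prelim}

General references for hyperbolic groups are \cite{Gro} and
\cite[III.H, III.$\Gamma$]{BH}.

\subsection{Boundaries and limit sets}
Let $\Gamma$ be a hyperbolic group with a fixed finite generating set. We write
$\ol\Gamma=\Gamma\cup\pa\Gamma$, $|g|_\Gamma$ for word length, and
$(x|y)_\Gamma$ for the Gromov product based at $1$. A \emph{visual metric} on
$\pa\Gamma$ is a metric comparable to $e^{-a(\xi|\eta)_\Gamma}$ for some $a>0$.
If $\Gamma$ is non-elementary, such a metric is Ahlfors regular \cite{Coo}: for
some $\delta>0$, balls of radius $r$ have $\delta$-dimensional Hausdorff measure
comparable to $r^\delta$.

The \emph{limit set} $\Lambda_\Gamma(Y)$ of $Y\subset\Gamma$ is the set of
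accumulation points of $Y$ in $\pa\Gamma$. It satisfies
$\Lambda_\Gamma(gYg')=g\Lambda_\Gamma(Y)$. A point $\eta\in\pa\Gamma$ is a
\emph{conical} limit point of $Y$ if infinitely many elements of $Y$ lie within
bounded distance of a ray to $\eta$. The following facts are standard; see
\cite[\S8]{Gro}, \cite{Tuk} and \cite{KS}.

\begin{lemma}\label{lem-std}
Let $S$ be a non-elementary subgroup of a hyperbolic group $\Gamma$.
\begin{enumerate}
\item If $g_n\to\xi$ and $g_n^{-1}\to\xi'$ with $\xi,\xi'\in\pa\Gamma$, then
$g_nx\to\xi$ for every $x\in\ol\Gamma\setminus\{\xi'\}$. Stabilizers of points
of $\pa\Gamma$ are finite or virtually cyclic.
\item $\Lambda_\Gamma(S)$ is perfect and lies in every non-empty closed
$S$-invariant subset of $\pa\Gamma$. In particular,
$\Lambda_\Gamma(N)=\Lambda_\Gamma(S)$ for every infinite normal subgroup $N$ of
$S$.
\item If $Z\subset\ol\Gamma$ is closed and does not contain $\Lambda_\Gamma(S)$,
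and $O\subset\ol\Gamma$ is open and meets $\Lambda_\Gamma(S)$, then
$sZ\subset O$ for some $s\in S$.
\item The limit set of a quasiconvex subgroup of infinite index is a proper
subset of $\pa\Gamma$.
\end{enumerate}
\end{lemma}

For (3), take a high power of an element of $S$ whose attracting point is in $O$
and whose repelling point is outside $Z$. We also need a form of the shadow
lemma.

\begin{lemma}\label{lem-shadow}
Let $H$ be a non-elementary hyperbolic group, with a visual metric of parameter
$a$. Let $U_1,U_2\subset\ol H$ be open sets that meet $\pa H$ and have disjoint
closures. There is $L>0$ such that for each $x\in H$ there is $g\in H$ with the
following properties.
\begin{enumerate}
\item $d_H(x,g)\le L$ and $g^{-1}\in U_1$.
\item Every geodesic ray from $1$ to a point of $gU_2\cap\pa H$ passes within
$L$ of $x$.
\item $gU_2\cap\pa H$ contains a ball of radius $e^{-a|x|_H}/L$.
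\end{enumerate}
\end{lemma}

\begin{proof}
The translates of $U_1$ cover $\ol H$. By compactness
$\ol H=\bigcup_{f\in\Phi}fU_1$ for some finite $\Phi\subset H$. Choose
$f\in\Phi$ with $x^{-1}\in fU_1$ and put $g=xf$. This gives (1).

Since the closures of $U_1$ and $U_2$ are disjoint, every geodesic from $U_1$ to
$U_2$ passes within a uniform distance of $1$. Translating by $g$ gives (2).

Fix $\zeta_0\in U_2\cap\pa H$ and $s>0$ such that $U_2$ contains every
$\zeta\in\pa H$ with $(\zeta|\zeta_0)_H>s$. Moving the base point from $1$ to
$g$ changes Gromov products by at most $|g|_H$. So $gU_2$ contains every $\zeta$
with $(\zeta|g\zeta_0)_H>s+|g|_H$. This gives (3).
\end{proof}

\subsection{Impressions and landing rays}
Let $H<G$ be hyperbolic groups. We choose the generating set of $G$ to contain
that of $H$, so that $d_G\le d_H$ on $H$. Both $\ol H$ and $\ol G$ are compact
and metrizable. A diagonal argument therefore gives
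\begin{equation}\label{eq-imp}
I(\xi)=\bigcap_{U}\Lambda_G(U\cap H),
\end{equation}
where $U$ ranges over the open neighbourhoods of $\xi$ in $\ol H$. In particular
$I(\xi)$ is a non-empty subset of $\Lambda_G(H)$.

Two rays of $H$ with the same endpoint $\xi$ stay a bounded distance apart, so
they have the same accumulation set in $\pa G$. This set is contained in
$I(\xi)$. The rays \emph{land} if it is a point.

\subsection{Malnormal quasiconvex subgroups}
A subgroup $K\le H$ is \emph{malnormal} (respectively \emph{almost malnormal})
if $K\cap hKh^{-1}$ is trivial (respectively finite) for all $h\notin K$.

\begin{lemma}\label{lem-K}
\leavevmode
\begin{enumerate}
\item Let $H$ be a non-elementary hyperbolic group with maximal finite normal
subgroup $E$. Then $H$ has an almost malnormal quasiconvex subgroup $K\times E$
of infinite index, with $K$ free of rank $3$.
\item Let $H$ be a non-cyclic subgroup of a torsion-free hyperbolic group $G_0$.
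Then $H$ has a free subgroup of rank $3$ and infinite index that is malnormal
and quasiconvex in $G_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Theorem 2.24]{DGO}, $H$ has a hyperbolically embedded subgroup
$F_4\times E$ with $F_4$ free of rank $4$. Such a subgroup is almost malnormal
and quasiconvex. For (1), let $K$ be a free factor of rank $3$ in $F_4$. By
\cite{Kap}, the group $H$ in (2) contains a free group of rank $2$ that is
malnormal and quasiconvex in $G_0$. Apply (1) to this free group.
\end{proof}

We shall use the following consequence of the normal form theorem.

\begin{lemma}\label{lem-free}
In an amalgam $X*_CY$, let $X_0\le X$ and $Y_0\le Y$ both meet $C$ trivially.
Then $\langle X_0,Y_0\rangle=X_0*Y_0$.
\end{lemma}

\subsection{Chains and hyperbolicity}
Generating sets are regarded as sets of formal letters. The Cayley graph has one
edge from $g$ to $gs$ for each element $g$ and each letter $s$. The Cayley
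complex of a presentation has, in addition, one $2$-cell for each element and
each relator. All chains are finite and have integer coefficients. We write
$|c|$ for the $\ell^1$-norm of a chain $c$. For a $1$-chain $z$ and a set $S$ of
letters, $|z|_S$ is the norm of the part of $z$ carried by edges labelled by
$S$.

\begin{theorem}[Gersten \cite{Ger}; for (1) see also \cite{GM}]\label{thm-ger}
\leavevmode
\begin{enumerate}
\item A finitely presented group is hyperbolic if and only if there is $C$ such
that every $1$-cycle $z$ in its Cayley complex bounds a $2$-chain of norm at
most $C|z|$.
\item A finitely presented subgroup of a hyperbolic group of cohomological
dimension $2$ is hyperbolic.
\end{enumerate}
\end{theorem}

\section{A dichotomy for impressions}\label{sec-dich}

In this section $H<G$ are hyperbolic groups, $H$ is non-elementary, and
$\Lambda=\Lambda_G(H)$. We fix a visual metric of parameter $a$ on $\pa H$.

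\begin{proof}[Proof of Criterion~\ref{crit}]
By Lemma~\ref{lem-std}(4), the closure $Z$ of $K$ in $\ol H$ does not contain
$\pa H$. Let $U$ be an open neighbourhood of $\xi$ in $\ol H$. By
Lemma~\ref{lem-std}(3), applied in $H$, there is $h\in H$ with $hZ\subset U$.
Hence
\[
\Lambda_G(U\cap H)\supset h\Lambda_G(K)=h\Lambda=\Lambda .
\]
Now use \eqref{eq-imp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-dich}]
Since $\Lambda$ is not a point, (a) and (b) exclude each other. The rest of the
proof has four steps. Steps 2 and 3 are a version of the barrier argument
familiar from counting problems, as in \cite{Yang}. Step 4 is a Hausdorff
dimension version of the convergence of typical rays, for which see \cite{GTT}.

\smallskip
\noindent\textbf{Step 1. Generic rays when all impressions are $\Lambda$.}
Let $O\subset\ol G$ be an open set that meets $\Lambda$, and fix
$\eta\in O\cap\Lambda$. Given $\xi\in\pa H$, choose $x_n\in H$ tending to $\xi$
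in $\ol H$ and to $\eta$ in $\ol G$. Lemma~\ref{lem-shadow}, for any fixed choice
of $U_1$ and $U_2$, gives non-empty open sets $S_n\subset\pa H$ such that every
ray from $1$ to $S_n$ passes within $L$ of $x_n$. The sets $S_n$ converge to
$\xi$. For large $n$ the $L$-ball about $x_n$ lies in $O$, so every ray from $1$
to $S_n$ meets $O$.

Hence the points $\zeta\in\pa H$ such that all rays from $1$ to $\zeta$ meet $O$
contain an open dense set. Let $O$ range over the members of a countable basis
of $\ol G$ that meet $\Lambda$. We obtain a residual set of points $\zeta$ whose
rays accumulate at every point of $\Lambda$.

\smallskip
\noindent\textbf{Step 2. A barrier when some impression is not $\Lambda$.}
By \eqref{eq-imp} there is an open set $U_1\subset\ol H$ meeting $\pa H$ such
that $Z=\Lambda_G(U_1\cap H)$ is a proper closed subset of $\Lambda$. By
Lemma~\ref{lem-std}(3) there is $h\in H$ with $hZ\cap Z=\emptyset$. Put
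$U_2=hU_1$. Then $U_1\cap H$ and $U_2\cap H$ have disjoint limit sets in
$\pa G$. This persists when we shrink $U_1$ and $U_2$. As $\pa H$ is perfect, we
may therefore assume that they meet $\pa H$ and have disjoint closures in
$\ol H$.

The products $(x|y)_G$ with $x\in U_1\cap H$ and $y\in U_2\cap H$ are bounded,
since otherwise the two sets would have a common limit point. So there is $D$
such that every geodesic of $G$ from $U_1\cap H$ to $U_2\cap H$ passes within
$D$ of $1$.

Call $\xi\in\pa H$ \emph{good} if infinitely many $g\in H$ satisfy
$g^{-1}\in U_1$ and $\xi\in gU_2$. Let $\xi$ be good and let $g$ be such an
element. If $y_n\in H$ tends to $\xi$, then $g^{-1}y_n\in U_2$ for large $n$.
Hence a geodesic of $G$ from $1$ to $y_n$ passes within $D$ of $g$. It follows
that every ray of $G$ from $1$ to a point of $I(\xi)$ passes within a uniform
distance of $g$. This holds for infinitely many $g$, so $I(\xi)$ is a single
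conical limit point of $H$.

\smallskip
\noindent\textbf{Step 3. The points that are not good.}
These points form the set $B=\bigcup_nB_n$, where
\[
B_n=\pa H\setminus\bigcup\{gU_2:\ g^{-1}\in U_1,\ |g|_H\ge n\}
\]
is closed. Let $\xi\in\pa H$, and let $x$ be the $k$-th vertex of a ray from $1$
to $\xi$, with $k\ge n+L$. Lemma~\ref{lem-shadow} gives a ball of radius
$e^{-ak}/L$ that misses $B_n$ and lies within $O(e^{-ak})$ of $\xi$. Thus there
is $c\in(0,1)$, independent of $n$, such that every sufficiently small ball of
radius $r$ contains a ball of radius $cr$ missing $B_n$. In particular $B_n$ is
nowhere dense, and $B$ is meagre.

Let $\delta$ be the Hausdorff dimension of $\pa H$ and $\mu$ the corresponding
Hausdorff measure. Let $N_r$ be the open $r$-neighbourhood of $B_n$. Take a
maximal $2r$-separated subset of $B_n$. The open $r$-balls about its points are
disjoint and lie in $N_r$, and the $3r$-balls cover $N_r$. Each of the $r$-balls
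contains a ball of radius $cr/2$ that misses $N_{cr/2}$. By Ahlfors regularity,
\[
\mu(N_{cr/2})\le(1-c')\,\mu(N_r)
\]
for small $r$, with $c'>0$ independent of $n$. Hence $\mu(N_r)=O(r^\theta)$ for
some $\theta>0$ independent of $n$. So $B_n$ is covered by
$O(r^{\theta-\delta})$ balls of radius $2r$. Therefore $B$ has Hausdorff
dimension at most $\delta-\theta$, and (b) holds.

\smallskip
\noindent\textbf{Step 4. Non-landing rays.}
Choose $C$ so that balls of radius $r$ in $G$ have at most $e^{Cr}$ elements.
For $\ep>0$, let $E_\ep$ be the set of endpoints of rays $\gamma$ of $H$,
starting at $1$, with $|\gamma(n)|_G\le\ep n$ for infinitely many $n$. For given
$n$ there are at most $e^{C\ep n}$ possible vertices $\gamma(n)$ satisfying this
inequality. The endpoints of the rays through one such vertex form a set of
diameter $O(e^{-an})$. So $E_\ep$ has Hausdorff dimension at most $C\ep/a$.

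If the endpoint of $\gamma$ is not in $E_\ep$, then
$(\gamma(n)|\gamma(n+1))_G\ge\ep n-1$ for large $n$. For small $a'>0$, the
function $e^{-a'(x|y)_G}$ on $G\times G$ is comparable to one that satisfies the
triangle inequality. Summing a geometric series gives
$(\gamma(n)|\gamma(m))_G\to\infty$ as $n,m\to\infty$, so $\gamma$ lands. Since
$\ep$ is arbitrary, the proof is complete.
\end{proof}

\section{Cycles in free-by-free groups}\label{sec-cycles}

We begin with a homological form of the linear relative isoperimetric
inequality.

\begin{lemma}\label{lem-rel}
Let $\Gamma$ be a hyperbolic group, and let $Q\le\Gamma$ be a malnormal
quasiconvex free subgroup with basis $S$. Let $A$ be a finite set of letters
such that $A\sqcup S$ generates $\Gamma$. There is $D$ such that every $1$-cycle
$z$ in the Cayley graph satisfies
\[
|z|_S\le D\,|z|_A .
\]
\end{lemma}

\begin{proof}
The group $\Gamma$ is hyperbolic relative to $Q$ \cite[Theorem 7.11]{Bow}. So
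its relative Dehn function is linear, for any finite relative presentation
\cite{Osin}. Explicitly, there are a finite set $\mathcal R$ of relators in the
free group $F(A)*Q=F(A\sqcup S)$ and a constant $C$ with the following property.
A word of length $\ell$ in the alphabet $A^{\pm1}\cup Q$ that represents $1$ in
$\Gamma$ is a product, in $F(A)*Q$, of at most $C\ell$ conjugates of elements of
$\mathcal R^{\pm1}$.

Consider a closed edge path that crosses $A$-edges $k$ times. If $k=0$, it lies
in a tree and its $1$-chain is zero. If $k\ge1$, its label has length at most
$2k+1\le3k$ in the alphabet $A^{\pm1}\cup Q$. The $1$-chain of a path depends
only on its initial vertex and on its label in $F(A\sqcup S)$. So the chain of
our path is a sum of at most $3Ck$ translates of chains of elements of
$\mathcal R^{\pm1}$. Its norm is at most $Dk$, where $D$ is $3C$ times the
maximal length of an element of $\mathcal R$.

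Finally, a $1$-cycle $z$ is a sum of closed edge paths that together cross each
edge as many times as the absolute value of its coefficient in $z$. Adding the
estimates for these paths proves the lemma.
\end{proof}

Let $F\rtimes W$ be a semidirect product of free groups with bases $S_F$ and
$S_W$. We always use the presentation with generators $S_F\sqcup S_W$ and one
relator expressing $wyw^{-1}$ as a word in $S_F$ for each $w\in S_W$ and
$y\in S_F$. We call the $S_F$-edges \emph{fibre edges} and the $S_W$-edges
\emph{base edges}.

\begin{defn}
For $\ep>0$, the group $F\rtimes W$ is an \emph{$\ep$-block} if it is hyperbolic
and every $1$-cycle $z$ in its Cayley graph satisfies
$|z|_{S_W}\le\ep\,|z|_{S_F}$.
\end{defn}

\begin{prop}\label{prop-block}
For all $n\ge3$, $m\ge1$ and $\ep>0$ there is an $\ep$-block $F\rtimes W$ with
$F$ of rank $n$ and $W$ of rank $m$.
\end{prop}

\begin{proof}
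By Bestvina, Feighn and Handel \cite{BFH}, there is a hyperbolic group
$V=F\rtimes Q$ with $F$ free of rank $n$ and $Q$ free on two letters
$\sigma,\tau$. The subgroup $Q$ is a retract, hence quasiconvex.

It is also malnormal. Indeed, suppose that $fqf^{-1}\in Q$ with $f\in F$ and
$1\ne q\in Q$. Projecting to $Q$ shows that $f$ commutes with $q$. As $V$ is
torsion-free and hyperbolic, $\langle f,q\rangle$ is infinite cyclic. It has
infinite image in $Q$, so it injects into $Q$, and $f=1$.

Let $D$ be the constant of Lemma~\ref{lem-rel} for $Q<V$, with $A=S_F$. Choose
an integer $N>D/\ep$ and put
\[
w_j=\sigma^j\tau^N\sigma^{-j}\quad(1\le j\le m),\qquad
W=\langle w_1,\dots,w_m\rangle .
\]
The Stallings graph of $W$ is a $\sigma$-path of length $m$, with a $\tau$-cycle
of length $N$ attached at each vertex but the first. So the $w_j$ form a basis
of $W$, and the cosets $W\sigma^j\tau^i$, for $1\le j\le m$ and $0\le i<N$, are
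distinct. The group $F\rtimes W$ is a finitely presented subgroup of $V$, and
$\cd V=2$. It is hyperbolic by Theorem~\ref{thm-ger}(2).

Map the Cayley graph of $F\rtimes W$ to that of $V$. Send each fibre edge to
itself, and send the $w_j$-edge at $g$ to the path labelled
$\sigma^j\tau^N\sigma^{-j}$ at $g$. This path contains $N$ edges labelled
$\tau$, starting at the vertices $g\sigma^j\tau^i$. Since the cosets above are
distinct, the triple $(g,j,i)$ is determined by the vertex. So if a cycle $z$
has image $z'$, then
\[
N|z|_{S_W}=|z'|_{\{\tau\}}\le D|z'|_{S_F}=D|z|_{S_F}. \qedhere
\]
\end{proof}

\section{Main technical theorem}\label{sec-tech}

\begin{proof}[Proof of Theorem~\ref{thm-tech}]
Let $n\ge3$ be the rank of $K$ and $S_K$ a basis. Let $A_0$ be a finite
symmetric generating set of $H$ containing $1$. Choose $A\subset A_0$, with
$1\in A$, containing exactly one representative of each coset $a_0K$ with
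$a_0\in A_0$. Then $A\sqcup S_K$ generates $H$. Fix a finite presentation of $H$
on these letters. Let $D$ be the constant of Lemma~\ref{lem-rel} for $K\le H$,
and set
\[
\ep=\frac1{2(1+2D)} .
\]

\smallskip
\noindent\textbf{Step 1. Construction of $G$.}
Let $R,P,M$ be free groups of rank $n$, with bases $S_R,S_P,S_M$. Let $T$ be the
free group with basis $S_T=\{t_{a,\rho}:a\in A,\ \rho\in S_R\}$. By
Proposition~\ref{prop-block} there are $\ep$-blocks
\[
V_1=R\rtimes K,\qquad V_2=P\rtimes T,\qquad V_3=M\rtimes P,\qquad
V_4=K\rtimes M
\]
with respect to these bases. We assemble them by three amalgamations.

First put $G_1=H*_KV_1$. Consider a product
\[
(a_1r_1a_1^{-1})\cdots(a_kr_ka_k^{-1}),\qquad
k\ge1,\quad r_i\in R\setminus\{1\},\quad a_i\in A,\quad a_i\ne a_{i+1}.
\]
Here $r_i\in V_1\setminus K$ and $a_i^{-1}a_{i+1}\in H\setminus K$. By the normal
form theorem the product does not lie in $H$. Therefore
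$t_{a,\rho}\mapsto a\rho a^{-1}$ embeds $T$ in $G_1$, with $T\cap H=\{1\}$.

Next put $G_2=G_1*_TV_2$. Both $K$ and $P$ meet $T$ trivially. By
Lemma~\ref{lem-free}, they generate $K*P$ in $G_2$.

Finally, in $C=V_3*_MV_4$ both $P$ and $K$ meet $M$ trivially, so they generate
$K*P$ there too. Define
\[
G=G_2*_{K*P}C .
\]
The groups $H,V_1,\dots,V_4$ all embed in $G$. If $H$ is torsion-free, then so
is $G$. In that case $\cd G=\max\{2,\cd H\}$, because all the amalgamated
subgroups are free and $\cd V_i=2$.

The group $G$ has a finite presentation on the letters
$A\sqcup S_K\sqcup S_R\sqcup S_T\sqcup S_P\sqcup S_M$. Its relators are of six
types: those of $H$, those of each of $V_1,\dots,V_4$, and the \emph{linking
relators}
\[
t_{a,\rho}\,a\,\rho^{-1}a^{-1}\qquad(a\in A,\ \rho\in S_R).
\]
Let $Y$ be the Cayley complex. Since $V_i$ embeds in $G$, the cells of type $V_i$
and the edges labelled by generators of $V_i$ form disjoint copies of the Cayley
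complex of $V_i$, one for each coset. The same is true for $H$.

\smallskip
\noindent\textbf{Step 2. $G$ is hyperbolic.}
Let $z$ be a $1$-cycle in $Y$. As $Y$ is simply connected, $z=\pa c$ for some
$2$-chain $c$. Split $c$ according to the type of cell:
\[
c=c_H+c_L+c_1+c_2+c_3+c_4 ,
\]
where $c_L$ is carried by the linking cells. Let $f_i$ and $b_i$ be the norms of
the parts of $\pa c_i$ carried by the fibre edges and the base edges of $V_i$.
Put $\alpha=|\pa c_H|_A$ and $\kappa=|\pa c_H|_{S_K}$.

The restriction of $\pa c_i$ to each copy of the Cayley graph of $V_i$ is a
cycle, and likewise for $\pa c_H$. Summing over the copies gives
\begin{equation}\label{eq-local}
b_i\le\ep f_i\quad(1\le i\le4),\qquad\kappa\le D\alpha .
\end{equation}

We now read the equation $z=\pa c$ on the edges of each label. Every $S_T$-edge
lies on exactly one linking cell. Every linking cell has one $S_T$-edge, one
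$S_R$-edge and two $A$-edges. Listing the types of cell in which each label
occurs, we obtain the following inequalities.
\[
\begin{array}{c|l|l}
\text{label}&\text{occurs in}&\text{inequality}\\ \hline
S_T&\text{linking cells; base of }V_2&|c_L|\le|z|_{S_T}+b_2\\
A&H\text{; linking cells}&\alpha\le|z|_A+2|c_L|\\
S_R&\text{fibre of }V_1\text{; linking cells}&f_1\le|z|_{S_R}+|c_L|\\
S_P&\text{fibre of }V_2\text{; base of }V_3&f_2\le|z|_{S_P}+b_3\\
S_M&\text{fibre of }V_3\text{; base of }V_4&f_3\le|z|_{S_M}+b_4\\
S_K&\text{fibre of }V_4\text{; base of }V_1\text{; }H&f_4\le|z|_{S_K}+b_1+\kappa
\end{array}
\]
Put $f=f_1+f_2+f_3+f_4$. The first two rows and \eqref{eq-local} give
\[
\kappa\le D\bigl(|z|_A+2|z|_{S_T}+2b_2\bigr)\le2D\bigl(|z|+\ep f\bigr).
\]
Add the last four rows and substitute the first:
\[
f\le|z|+(b_1+b_2+b_3+b_4)+\kappa\le(1+2D)\bigl(|z|+\ep f\bigr)
=(1+2D)|z|+\tfrac12f .
\]
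Hence $f\le2(1+2D)|z|$. By \eqref{eq-local} and the first two rows, each of
$|c_L|$, $|\pa c_H|$ and $|\pa c_i|$ is then bounded by a fixed multiple of
$|z|$.

The groups $H$ and $V_i$ are hyperbolic. Apply Theorem~\ref{thm-ger}(1) in each
copy of their Cayley complexes. This replaces $c_H$ and the $c_i$ by chains with
the same boundaries, whose norms are bounded by a fixed multiple of the norms of
those boundaries. Together with $c_L$, the new chains fill $z$ with norm at most
a fixed multiple of $|z|$. By Theorem~\ref{thm-ger}(1), $G$ is hyperbolic.

\smallskip
\noindent\textbf{Step 3. The limit set of $K$.}
Write $\Lambda$ for $\Lambda_G$. By Lemma~\ref{lem-std}(2), each $V_i$ has the
same limit set as its fibre. So for every $a\in A$,
\begin{multline*}
\Lambda(K)=\Lambda(V_4)\supset\Lambda(M)=\Lambda(V_3)\supset\Lambda(P)
=\Lambda(V_2)\\
\supset\Lambda(aRa^{-1})=a\Lambda(R)=a\Lambda(V_1)\supset a\Lambda(K).
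\end{multline*}
Taking $a=1$ shows that $K,R,P,M$ have a common limit set $\Lambda_0$, which is
therefore invariant under each of these groups.

The display also shows that $a\Lambda_0\subset\Lambda_0$ for all $a\in A$. Each
$a_0\in A_0$ lies in some $aK$, so $a_0\Lambda_0\subset\Lambda_0$. Since $A_0$ is
symmetric and generates $H$, the set $\Lambda_0$ is $H$-invariant. Now $H,R,P,M$
generate $G$. So $\Lambda_0$ is a non-empty closed $G$-invariant subset of
$\pa G$, and $\Lambda_0=\pa G$ by Lemma~\ref{lem-std}(2).

\smallskip
\noindent\textbf{Step 4. $G$ is one-ended.}
Otherwise $G$ splits non-trivially over a finite subgroup. The vertex groups of
such a splitting are quasiconvex and of infinite index. The group $V_4$ is
one-ended, because it has an infinite finitely generated normal subgroup of
infinite index. So it is conjugate into a vertex group. By
Lemma~\ref{lem-std}(4), this contradicts $\Lambda(V_4)=\pa G$.
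\end{proof}

\section{Applications}\label{sec-appl}

\subsection{Disjoint boundary actions}
Two minimal actions are \emph{disjoint}, in the sense of Furstenberg, if their
product is minimal.

\begin{prop}\label{prop-disjoint}
In case \textup{(a)} of Theorem~\ref{thm-dich}, the actions of $H$ on $\pa H$
and on $\Lambda$ are disjoint. Consequently they have no common equivariant
Hausdorff quotient other than a point, and no equivariant map $\pa H\to\Lambda$
is continuous at any point.
\end{prop}

\begin{proof}
Let $Z\subset\pa H\times\Lambda$ be closed, invariant and non-empty, and let
$(\xi,\eta)\in\pa H\times\Lambda$. Choose $h_n\in H$ tending to $\xi$ in $\ol H$
and to $\eta$ in $\ol G$. After passing to a subsequence, $h_n^{-1}$ tends to
some $\xi'$ in $\ol H$ and to some $\eta'$ in $\ol G$.

Take $(x_0,y_0)\in Z$. Each of the sets $\{h:hx_0=\xi'\}$ and $\{h:hy_0=\eta'\}$
is empty or a coset of a finite or virtually cyclic subgroup. Two such sets
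cannot cover $H$. So $Z$ contains a point $(x,y)$ with $x\ne\xi'$ and
$y\ne\eta'$. By Lemma~\ref{lem-std}(1), $h_n(x,y)\to(\xi,\eta)$. Hence
$Z=\pa H\times\Lambda$.

For the last sentence, apply this to the fibre product over a common quotient,
and to the closure of the graph of an equivariant map.
\end{proof}

\subsection{Arbitrary hyperbolic groups}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Take $K\times E<H$ from Lemma~\ref{lem-K}(1). Suppose first that $E$ is trivial.
Then $K$ is malnormal, since it is torsion-free. Theorem~\ref{thm-tech} gives a
one-ended hyperbolic group $G\ge H$ with $\Lambda_G(K)=\pa G$. By
Criterion~\ref{crit}, every impression is $\pa G$.

In general, $K$ maps isomorphically to a malnormal quasiconvex subgroup of
infinite index in $H'=H/E$. Let $G'$ be the group constructed from $K<H'$ in
Section~\ref{sec-tech}. Lift the set $A$ to $H$, and repeat the three
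amalgamations with a direct factor $E$:
\begin{gather*}
G_1=H*_{K\times E}(V_1\times E),\qquad G_2=G_1*_{T\times E}(V_2\times E),\\
G=G_2*_{(K*P)\times E}(C\times E).
\end{gather*}
To see that these make sense, note that at each stage $E$ is normal and the
quotient is the corresponding group for $H'$. The elements $a\rho a^{-1}$
centralize $E$ and project to a basis of $T$, so $T\times E\le G_1$. Likewise
$K$ and $P$ centralize $E$, so $(K*P)\times E\le G_2$.

Thus $H\le G$ and $G/E=G'$. The quotient maps $H\to H'$ and $G\to G'$ are
quasi-isometries that commute with the inclusions. So $G$ is hyperbolic and
one-ended, and every impression of $H$ is $\pa G$.

It follows that $\Lambda_G(H)=\pa G$. A subgroup of finite index has a
Cannon--Thurston map, so $H$ has infinite index. This is (1). Part (2) is
Proposition~\ref{prop-disjoint}, and part (3) is contained in
Theorem~\ref{thm-dich}(a).
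\end{proof}

\subsection{Enlarging a given pair}

\begin{proof}[Proof of Theorem~\ref{thm-pairs}]
(1) Choose $K<H$ by Lemma~\ref{lem-K}(2), and apply Theorem~\ref{thm-tech} to
$K<G_0$. We obtain a torsion-free hyperbolic group $G\ge G_0$ with
$\Lambda_G(K)=\pa G$. The subgroup $K$ is undistorted in $G_0$, hence in $H$. So
it is quasiconvex in $H$, and Criterion~\ref{crit} applies to $K<H<G$.

(2) Apply (1) to a free subgroup of rank two in the fundamental group $G_0$ of a
closed hyperbolic $(d+1)$-manifold. Then $\cd G=d+1$, and $\dim\pa G=\cd G-1=d$
by Bestvina and Mess \cite{BM}.
\end{proof}

\subsection{Hyperbolic Higman groups}
The simplest case of the construction deserves to be recorded.

\begin{cor}\label{cor-higman}
There is a torsion-free hyperbolic group $G$ of cohomological dimension $2$
generated by four free subgroups $Q_i$ \textup{(}$i\in\mathbb Z/4$\textup{)} of
rank $3$ with the following properties.
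\begin{enumerate}
\item $Q_i$ normalizes $Q_{i+1}$ and meets it trivially.
\item Each $Q_i$ has limit set $\pa G$.
\item $\langle Q_0,Q_2\rangle=Q_0*Q_2$, and every impression of this free group
is $\pa G$.
\end{enumerate}
\end{cor}

\begin{proof}
In Section~\ref{sec-tech} take $H=K$ of rank $3$. Then $A=\{1\}$ and $T=R$. Put
$(Q_0,Q_1,Q_2,Q_3)=(K,R,P,M)$. For (3), apply Criterion~\ref{crit} to the free
factor $K$ of $K*P$.
\end{proof}

\subsection{The size of the exceptional set}
A variant of the construction in \cite{HMS} shows that the set $B$ in
Theorem~\ref{thm-dich}(b) can have nearly full dimension, even if every ray
lands.

\begin{example}\label{ex-sharp}
Let $K\rtimes Q$ and $Q\rtimes W$ be hyperbolic, where $K$ and $Q$ are free of
rank $3$ and $W$ is free of rank $m$. Put
\[
G=(K\rtimes Q)*_Q(Q\rtimes W),\qquad H=K*W .
\]
By \cite[\S2.3]{HMS}, $G$ is hyperbolic and $Q\rtimes W$ is quasiconvex in it.
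So $W$ is quasiconvex in $G$. The pair $K<G$ has a Cannon--Thurston map, by
\cite{Mit1} and \cite[Theorem A.1]{HMS}. Hence every ray of $H$ lands, by
\cite[Theorem 1.3]{HMS}, and we are in case (b).

Let $w_n\in W$ tend to $\xi\in\pa W\subset\pa H$. The cosets $w_nK$ converge to
$\xi$ in $\ol H$, and
\[
\Lambda_G(w_nK)\supset w_n\Lambda_G(Q)=\Lambda_G(Q\rtimes W).
\]
By \eqref{eq-imp}, $I(\xi)$ is infinite. Thus $B\supset\pa W$. For the standard
metric on $\pa H$, the ratio of the Hausdorff dimensions of $\pa W$ and $\pa H$
is $\log(2m-1)/\log(2m+5)$, which tends to $1$ as $m\to\infty$.
\end{example}

\subsection{Comparison with holomorphic dynamics, and questions}\label{sec-dyn}
Theorem~\ref{thm-dich} resembles the division of quadratic Cremer Julia sets
into two types by Blokh and Oversteegen \cite{BO}. In one type almost every
impression is a point, and in the other no impression is a point. For a
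connected polynomial Julia set, an impression can fill the Julia set only if the
latter is an indecomposable continuum \cite{MR}. We know of no such polynomial.

Theorem~\ref{thm-main} shows that full impressions do occur for hyperbolic
groups, and that they need no topological pathology. The group $G$ is one-ended,
so the limit set $\pa G$ is connected and locally connected \cite{BM,Sw}.

Two problems close to this paper are beyond its methods. One is
\cite[Question 6.13]{HMS}: can all external rays of a polynomial land on a
connected Julia set that is not locally connected? The other is Swarup's
question whether finitely presented subgroups of finite height are quasiconvex
\cite{Bes}. Our subgroups have infinite height, because $K$ lies in every
conjugate of $H$ by an element of $M$.

The proof of Theorem~\ref{thm-dich} applies without change to a discrete,
faithful, non-elementary action of a hyperbolic group on real hyperbolic space.
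This suggests a last question.

\begin{question}
Is there such an action on $\mathbb H^n$, for some $n\ge4$, in which every
impression is the whole sphere at infinity?
\end{question}

\end{document}
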